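\documentclass[12pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extension of Sobolev-Morrey spaces]
{On the open sets which admit extension operators preserving Sobolev-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $1<p<\infty$, all generalized Sobolev-Morrey spaces of
exponent $p$ on an open set extend to $\R^n$ if and only if the set satisfies
the measure density condition and a local $p$-Poincar\'e inequality. One linear
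operator then serves for all orders of smoothness and all Morrey norms.
We also obtain a characterization for $p=1$, where the two conditions are not
sufficient. This answers a question of Garc\'ia-Bravo and Rajala.
\end{abstract}
\maketitle

\section{Introduction}

Whether the functions of a given smoothness class on an open set
$\Omega\subset\R^n$, $n\ge2$, extend to $\R^n$ within the same class depends on
the geometry of $\Omega$. For the Sobolev spaces $W^{l,p}(\Omega)$ on Lipschitz
domains, extension operators are due to Calder\'on~\cite{cal},
Stein~\cite{stein} and Burenkov~\cite{bur}. Jones~\cite{jones} treated the larger
class of locally uniform domains, on which Rogers~\cite{rogers} later found a
universal operator, that is, one independent of $l$ and $p$. In the other
direction, Haj\l asz, Koskela and Tuominen~\cite{hkt} showed that Sobolev
extension domains with $p<\infty$ satisfy the measure density condition: there
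is $\kappa>0$ such that
\begin{equation}\tag{D}
|\Omega_r(x)|\ge\kappa r^n\qquad\text{for all }x\in\Omega,\ 0<r\le1 .
\end{equation}
Here $\Omega_r(x)=\Omega\cap B_r(x)$, and $B_r(x)$ is the open ball of center $x$
and radius $r$.

We study the same problem for Morrey norms. For $p\in[1,\infty[$,
$\phi:\,]0,\infty[\,\to\,]0,\infty[$ and $\delta\in\,]0,\infty]$, let
\[
\|f\|_{M^{\phi,\delta}_p(\Omega)}=\sup_{x\in\Omega,\ 0<r<\delta}
\phi(r)^{-1/p}\|f\|_{L^p(\Omega_r(x))},
\]
and let $W^lM^\phi_p(\Omega)$ be the Banach space with norm
$\sum_{|\alpha|\le l}\|D^\alpha f\|_{M^{\phi,\infty}_p(\Omega)}$.
Fanciullo and Lamberti~\cite{fl} proved that on Lipschitz open sets Burenkov's
operator $T$ of order $l$ satisfies
\begin{equation}\label{main}
\|D^\alpha Tf\|_{M^{\phi,\delta}_p(\R^n)}\le
c\sum_{|\beta|\le|\alpha|}\|D^\beta f\|_{M^{\phi,\delta}_p(\Omega)},
\qquad|\alpha|\le l .
\end{equation}
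For general unbounded Lipschitz sets their result requires $\delta<\infty$, and
$c$ depends on $\delta$. Lamberti and Violo~\cite{lvi} obtained \eqref{main} for
Stein's operator, again on Lipschitz sets. Beyond this class, Koskela, Zhang and
Zhou~\cite{kzz} dealt with uniform domains for $l=1$, $p<n$, $\phi(r)=r^{n-p}$,
with a converse for simply connected planar domains. Zhu, Yang and
Yuan~\cite{zyy} proved extension theorems on locally uniform domains for Sobolev
spaces built on ball Banach function spaces, under assumptions on the maximal
operator. For H\"older domains, with a loss of smoothness, see Lamberti and
Vespri~\cite{lve}.

Our aim is to find all the open sets on which such a theorem holds. We call
$\Omega$ an \emph{$(l,p)$-Morrey extension set} if the restriction map
$W^lM^\phi_p(\R^n)\to W^lM^\phi_p(\Omega)$ is onto for every $\phi$, and a
\emph{$W^{l,p}$-extension set} if it is onto for $\phi\equiv1$. The condition to
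be added to (D) is the local Poincar\'e inequality: there are $A,r_0>0$ and
$\lambda\ge1$ such that
\begin{equation}\tag{P$_p$}
\inf_{b\in\R}\|u-b\|_{L^p(\Omega_r(x))}\le
Ar\|\nabla u\|_{L^p(\Omega_{\lambda r}(x))}
\end{equation}
for all $u\in W^{1,p}(\Omega)$, $x\in\R^n$ and $0<r\le r_0$.

The main result is Theorem~\ref{mainthm}. \emph{For $1<p<\infty$, an open set is
a $(1,p)$-Morrey extension set if and only if it satisfies {\rm(D)} and
{\rm(P$_p$)}. In that case a single linear extension operator $T$ satisfies
\eqref{main} for all $l$, $\phi$ and $\delta\in\,]0,\infty]$, with $c$
independent of $\phi$ and $\delta$.} The set need not be bounded or connected.

For $p=1$ we prove three results. The same operator satisfies \eqref{main} on
every locally uniform open set, hence on all the sets of \cite{fl}, uniformly in
$\delta$ (Corollary~\ref{corunif}). An arbitrary open set is a $(1,1)$-Morrey
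extension set if and only if it is a $W^{1,1}$-extension set satisfying (P$_1$),
and there is a corresponding statement for higher orders
(Theorem~\ref{thmone}). Finally, there is a bounded planar domain which
satisfies (D) and (P$_1$) but is not a $W^{1,1}$-extension set
(Theorem~\ref{thmex}). This gives a negative answer to Garc\'ia-Bravo and Rajala
\cite[Question~1.2]{gr}. The extension in Theorem~\ref{thmone} is not linear, and
we do not know whether it can be made so.

It is known that (D) and (P$_p$) imply the $W^{1,p}$-extension property for
$p>1$, see \cite{bs} and \cite[Proposition~1.10]{giz}. Extension by polynomial
projections of a fixed degree on sets satisfying (D) is due to
Shvartsman~\cite{shv}. We correct these projections on larger and larger balls
so as to reproduce all degrees, as the kernels of Stein and Rogers do on more
regular sets. The maximal estimate that we need comes from the work of Keith and
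Zhong~\cite{kz}.

Section~2 contains the construction of $T$ and the proof of \eqref{main}.
The characterizations are proved in Section~3, and the planar example is given in
Section~4.

\section{A universal extension operator}

Throughout, $\Omega$ is a nonempty open set. We put
$G=\R^n\setminus\overline\Omega$, $d(x)=\dist(x,\Omega)$ and
$\rho(x)=\dist(x,\R^n\setminus\Omega)$. By the Lebesgue density theorem, (D)
implies $|\partial\Omega|=0$. We write $\Pol_j$ for the polynomials of degree at
most $j$, $\M$ for the Hardy-Littlewood maximal operator, and $sB$ for the
concentric dilate of a ball $B$. The letter $c$ denotes positive constants which
depend only on $n$, the exponents, the order of smoothness and the constants in
the hypotheses on $\Omega$.

Let $\W^{m,p}(\Omega)$ be the space of functions whose weak derivatives of order
at most $m$ belong to $L^p(\Omega\cap B)$ for every ball $B$. By a cut-off,
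(P$_p$) extends to $\W^{1,p}(\Omega)$. In norms, maximal functions and
convolutions, functions on $\Omega$ and their derivatives are set equal to zero
outside $\Omega$. With $p$ understood, let
\[
[g]_r=\sup_{x\in\R^n}\|g\|_{L^p(B_r(x))},\qquad
[f]_{m,r}=\sum_{i=0}^m[\nabla^if]_r .
\]
A covering argument and Minkowski's inequality give
\begin{equation}\label{doub}
[g]_t\le c(t/r)^{n/p}[g]_r\quad(t\ge r),\qquad[K*g]_r\le\|K\|_{L^1}[g]_r .
\end{equation}
Each set $\Omega_r(x)$ is covered by $c$ balls of radius $r$ centered in
$\Omega$. Hence $\|g\|_{M^{\phi,\delta}_p(\Omega)}$ is comparable to
$\sup_{r<\delta}\phi(r)^{-1/p}[g]_r$, with constants depending only on $n$.

\subsection{Poincar\'e inequalities and maximal functions}

\begin{defi}
The open set $\Omega$ is locally uniform if there are $\varepsilon\in\,]0,1]$ and
$\delta_0>0$ such that all its components have diameter at least $\delta_0$, and
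any $x,y\in\Omega$ with $|x-y|<\delta_0$ are joined in $\Omega$ by an arc of
length at most $|x-y|/\varepsilon$ on which
$\rho(w)\ge\varepsilon\min\{|w-x|,|w-y|\}$. It is uniform if such an arc exists
for all $x,y\in\Omega$.
\end{defi}

The open sets of class $C^{0,1}_M(\mathcal A)$ of \cite{fl} are locally uniform.
Indeed, in a ball of fixed radius about any of its points, such a set is the
whole ball or a rotated $M$-Lipschitz subgraph. In the latter case one joins
nearby points $x,y$ by going down a distance $(2M+2)|x-y|$, then across, then up.

The first lemma is a local form of the improved Poincar\'e inequality of
\cite{boas,hurri}.

\begin{lemma}\label{unif}
Let $\Omega$ be locally uniform.
\begin{itemize}
\item[(i)] There is $\sigma>0$ such that $\Omega_t(a)\cap\{\rho\ge\sigma t\}$
contains a ball of radius $\sigma t$ for all $a\in\Omega$ and $0<t\le1$.
\item[(ii)] There are $A,\lambda,r_0$ such that
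\begin{equation}\label{imp}
\inf_{b\in\R}\int_{\Omega_r(x)}|u-b|\,dy\le
A\int_{\Omega_{\lambda r}(x)}|\nabla u|\min\{\rho,r\}\,dy
\end{equation}
for all $u\in\W^{1,1}(\Omega)$, $x\in\R^n$ and $0<r\le r_0$. If $\Omega$ is
uniform, $r_0$ can be prescribed.
\end{itemize}
In particular, {\rm(D)} and {\rm(P$_1$)} hold.
\end{lemma}

\begin{proof}
(i) It suffices to consider $t\le\delta_0/2$. Take $y\in\Omega$ with $|y-a|=t/2$,
and $z$ on the arc from $a$ to $y$ with $|z-a|=t/4$. Then
$\rho(z)\ge\varepsilon t/4$, and $B_{\varepsilon t/8}(z)$ is the required ball.

(ii) Let $r_0=\delta_0/3$, or any number if $\Omega$ is uniform, and suppose that
$\Omega_r(x)\ne\emptyset$. If $\rho\ge r$ on $B_r(x)$, the classical Poincar\'e
inequality applies. Otherwise $\rho\le cr$ on any fixed dilate of $B_r(x)$. By (i)
there is $z\in\Omega_{2r}(x)$ with $\rho(z)\ge r/c$. Join $y\in\Omega_r(x)$ to $z$
by an arc as in the definition. Every $w$ on this arc satisfies
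$|w-y|\le c\rho(w)$, as one sees by separating the cases $|w-z|\le\rho(z)/2$ and
$|w-z|>\rho(z)/2$.

Among the Whitney cubes of $\Omega$ which meet the arc, choose a chain of
distinct, consecutively touching cubes from the cube $Q_y\ni y$ to the cube
$Q_z\ni z$. Each cube $Q$ of the chain satisfies $y\in cQ$ and
$Q^*:=\frac98Q\subset\Omega_{\lambda r}(x)$, for a suitable $\lambda$. If $u_Q$
is the mean of $u$ on $Q$ and $\ell_Q$ is the side of $Q$, it follows that
\[
|u(y)-u_{Q_z}|\le|u(y)-u_{Q_y}|+
c\sum_{Q^*\subset\Omega_{\lambda r}(x)}\one_{cQ}(y)\,\ell_Q^{1-n}
\int_{Q^*}|\nabla u| .
\]
The integral of the right-hand side over $\Omega_r(x)$ is at most
$c\sum\ell_Q\int_{Q^*}|\nabla u|$, summed over the same cubes. The $Q^*$ have
bounded overlap and $\ell_Q\le c\min\{\rho,r\}$ on $Q^*$, so \eqref{imp} follows.
\end{proof}

Next we record a version of the usual telescoping argument.

\begin{lemma}\label{tele}
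Assume {\rm(D)} and put $\gamma=2^{-n-2}\kappa$. Let $1\le s\le p<\infty$,
$1/s-1/p<1/n$, $N\ge1$ and $0<t_0\le1$. Let $u$ be a measurable real function on
$\Omega$, $g\in L^s_{loc}(\R^n)$ and $e(y,t)=t^{1-n/s}\|g\|_{L^s(B_{Nt}(y))}$.
Suppose that for all $y\in\Omega$ and $t\le t_0$ there is $b(y,t)\in\R$ with
\[
|\{z\in\Omega_t(y):\ |u(z)-b(y,t)|>e(y,t)\}|\le\gamma t^n .
\]
Then, for all $x\in\R^n$ and $r\le t_0/4$, with $c$ depending also on $N$,
\[
\inf_b\|u-b\|_{L^p(\Omega_r(x))}\le cr^{1+n/p-n/s}\|g\|_{L^s(B_{5Nr}(x))}.
\]
\end{lemma}

\begin{proof}
If $y,y'\in\Omega$ and $B_{t/2}(y')\subset B_t(y)$, the two exceptional sets
cannot cover $\Omega_{t/2}(y')$. Hence $|b(y,t)-b(y',t/2)|\le e(y,t)+e(y',t/2)$.
Fix $x'\in\Omega_r(x)$. At every point $y\in\Omega_r(x)$ of approximate
continuity of $u$ we get
\[
|u(y)-b(x',4r)|\le e(x',4r)+2\sum_{i\ge0}e(y,2^{1-i}r).
\]
For $t\le2r$, Young's inequality in $L^{p/s}$ gives
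\[
\|e(\cdot,t)\|_{L^p(B_r(x))}\le ct^{1+n/p-n/s}\|g\|_{L^s(B_{5Nr}(x))}.
\]
The exponent of $t$ is positive, so we can sum over $i$.
\end{proof}

If (D) and (P$_p$) hold and $p<q<\infty$, the inequalities of Chebyshev and
H\"older show that the lemma applies with both exponents equal to $q$,
$N=\lambda$ and $g=c|\nabla u|$. Thus
\begin{equation}\label{pq}
\text{(D) and (P$_p$) imply (P$_q$) for all }q\in[p,\infty[ .
\end{equation}

In Sections 2 and 3 we assume, as we may, that $r_0\le1/4$. For $x\in\R^n$ we set
\[
\omega_u(x,t)=t^{-1-n/p}\inf_b\|u-b\|_{L^p(\Omega_t(x))},\qquad
u^\sharp(x)=\sup_{0<t\le r_0}\omega_u(x,t).
\]
Inequality (P$_p$) can be iterated. If $m\ge1$, $f\in\W^{m,p}(\Omega)$ and
$\lambda^{m-1}t\le r_0$, there is $P\in\Pol_{m-1}$ such that
\begin{equation}\label{iter}
\sum_{i<m}t^{i-m-n/p}\|\nabla^i(f-P)\|_{L^p(\Omega_t(x))}\le
c\sum_{|\beta|=m-1}\omega_{D^\beta f}(x,\lambda^{m-1}t).
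\end{equation}
Indeed, choose the homogeneous parts of $P$ in decreasing order of degree, so
that $0$ is a best constant approximation to $D^\beta(f-P)$ in
$L^p(\Omega_{\lambda^{|\beta|}t}(x))$ for each $|\beta|<m$. Then apply (P$_p$) to
the derivatives of order less than $m-1$.

The next lemma is a form of the Keith-Zhong theorem \cite{kz}; see \cite{klvz}
for its formulation as a maximal estimate. We give a short proof in our setting,
based on the idea of \cite{kz} of averaging Lipschitz truncations.

\begin{lemma}\label{sharp}
Let $1<p<\infty$ and assume {\rm(D)} and {\rm(P$_p$)}. Then
$\|u^\sharp\|_{L^p(\R^n)}\le c\|u\|_{W^{1,p}(\Omega)}$ for all
$u\in W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
By (P$_p$), $v^\sharp\le c(\M|\nabla v|^p)^{1/p}$ for all $v\in\W^{1,p}(\Omega)$.
We also use the weak type inequality
\begin{equation}\label{weak}
t^s|\{(\M g^s)^{1/s}>t\}|\le c\int_{\{g>t/2\}}g^s\qquad(g\ge0,\ s\ge1).
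\end{equation}
Put $H=u^\sharp+|u|$ and $a(t)=t^p|\{H>t\}|$. By \eqref{weak}, $a$ is bounded.
Comparing the means of $u$ on nested sets $\Omega_t$, we get the pointwise
inequality of Haj\l asz type \cite{haj}
\[
|u(y)-u(z)|\le c|y-z|(H(y)+H(z))
\]
at Lebesgue points $y,z\in\Omega$; it is trivial if $|y-z|>r_0/2$. So $u$ is
$c\tau$-Lipschitz on the set of Lebesgue points where $H\le\tau$. Let $u_\tau$ be
a $c\tau$-Lipschitz function on $\R^n$ equal to $u$ on that set. Then
$w=u-u_\tau$ satisfies
\begin{equation}\label{hajl}
|w(y)-w(z)|\le|y-z|(g(y)+g(z))
\end{equation}
with $g=cH\one_{\{H>\tau\}}$.

Given $t>0$ and $k\in\N$, let $v=\frac1k\sum_{j=k}^{2k-1}u_{2^jt}$. Then $w=u-v$
satisfies \eqref{hajl} with $g=cH\one_{\{H>2^kt\}}$. Fix $s\in[1,p[$ with
$1/s-1/p<1/n$. By \eqref{hajl} and Chebyshev's inequality, Lemma~\ref{tele}
applies to $w$ with $N=t_0=1$ and a multiple of $g$. Hence
$w^\sharp\le c(\M g^s)^{1/s}$, and
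\[
t^p|\{w^\sharp>t/4\}|\le ct^{p-s}\int_{\{H>2^kt\}}H^s
\le c\sum_{j\ge k}2^{-j(p-s)}a(2^jt).
\]
Since $\nabla u_\tau=\nabla u$ a.e.\ in $\Omega\cap\{H\le\tau\}$, we have a.e.\ in
$\Omega$
\[
|\nabla v|\le|\nabla u|\one_{\{|\nabla u|\le c4^kt\}}+
\frac ck\sum_{j=k}^{2k-1}2^jt\,\one_{\{H>2^jt\}} .
\]
The last sum is at most twice its largest term. Applying \eqref{weak} to the two
summands separately, we obtain
\[
t^p|\{v^\sharp>t/4\}|\le c\int_{\{t/c<|\nabla u|\le c4^kt\}}|\nabla u|^p
+\frac c{k^p}\sum_{j=k}^{2k-1}a(2^jt).
\]
As $H\le|u|+v^\sharp+w^\sharp$, these estimates give
\[
a(t)\le a_0(t)+\sum_{j\ge k}\epsilon_ja(2^jt),
\]
where $\int_0^\infty a_0\,dt/t\le ck\|u\|^p_{W^{1,p}(\Omega)}$ and
$\sum\epsilon_j\le c(k^{1-p}+2^{-k(p-s)})$. Fix $k$ so that
$\sum\epsilon_j\le1/2$, and iterate. The remainder after $i$ steps is at most
$2^{-i}\sup a$, which tends to zero. Therefore
$\int_0^\infty a\,dt/t\le2\int_0^\infty a_0\,dt/t$, and the left-hand side equals
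$\|H\|_{L^p}^p/p$.
\end{proof}

\subsection{Construction of the operator}

In this subsection we assume only (D). Let $\sigma$ be as in Lemma~\ref{unif} if
$\Omega$ is locally uniform, and let $\sigma=0$ otherwise. We set
\[
S(a,t)=\Omega_t(a)\cap\{\rho\ge\sigma t\},\qquad
\mu_f(x,t)=t^{-n}\int_{\Omega_{5t}(x)\cap\{\rho\ge\sigma t\}}|f| .
\]
After decreasing $\kappa$, we have $|S(a,t)|\ge\kappa t^n$ for $a\in\Omega$ and
$t\le1$. Recall that if $S\subset B_t(a)$, $|S|\ge\kappa t^n$ and $P\in\Pol_j$,
then
\begin{equation}\label{remez}
\max_\alpha t^{|\alpha|}|D^\alpha P(a)|\le c(n,j,\kappa)\,t^{-n}\int_S|P| .
\end{equation}
This follows by scaling and compactness, since the zero set of a nonzero
polynomial is null. For a polynomial $P$ of any degree, let
$\|P\|_{a,h}=\max_\alpha\sup_{B_{4h}(a)}h^{|\alpha|}|D^\alpha P|$.

\begin{lemma}\label{proj}
There are numbers $R_0=1$, $R_j\ge2R_{j-1}$ and $c$, depending only on
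$n,\kappa$, with the following property. If $a\in\Omega$, $h>0$ and $R_Jh\le1$,
there is a linear map $L^J=L^J_{a,h}:L^1(\Omega_1(a))\to\Pol_J$ which is the
identity on $\Pol_J$ and satisfies
\[
\|L^Jf\|_{a,h}\le c\sum_{j=0}^JR_j^{1-j}(R_jh)^{-n}\int_{S(a,R_jh)}|f| .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection of $L^2(S(a,R_jh))$ onto $\Pol_j$,
extended to $L^1$. Applying \eqref{remez} to an orthonormal basis, we find
\[
|D^\alpha\Pi_jf(a)|\le c(n,j,\kappa)(R_jh)^{-|\alpha|-n}\int_{S(a,R_jh)}|f| ,
\]
whatever the value of $R_j$. Put $L^0=\Pi_0$ and
$L^j=L^{j-1}+(I-L^{j-1})\Pi_j$. Then $L^j$ is the identity on $\Pol_j$. Let
$e_\alpha(y)=((y-a)/h)^\alpha/\alpha!$. Since $I-L^{j-1}$ vanishes on
$\Pol_{j-1}$,
\[
L^jf-L^{j-1}f=\sum_{|\alpha|=j}h^jD^\alpha\Pi_jf(a)\,(I-L^{j-1})e_\alpha .
\]
By induction, $\|(I-L^{j-1})e_\alpha\|_{a,h}$ is bounded in terms of
$n,\kappa,j,R_0,\dots,R_{j-1}$. Thus
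\[
\|L^jf-L^{j-1}f\|_{a,h}\le C_jR_j^{-j}(R_jh)^{-n}\int_{S(a,R_jh)}|f|,
\]
with $C_j$ independent of $a$, $h$ and $R_j$. We take
$R_j=\max\{C_j,2R_{j-1}\}$.
\end{proof}

Note that $\sum_jR_j^{N-j}<\infty$ for every $N$. For $k\ge0$ we put $h_k=2^{-k}$,
\[
U_k=\{d<2h_k\},\qquad G_k=\{h_k/2\le d<2h_k\}.
\]
No point lies in more than two of the sets $G_k$. Choose smooth functions
$0\le\theta_k\le1$, supported in $U_k$ and equal to $1$ on $\{d\le h_k\}$, with
$|D^\alpha\theta_k|\le c_\alpha h_k^{-|\alpha|}$. The functions
$\psi_k=\theta_k-\theta_{k+1}$ and $\nabla\theta_k$ vanish outside $G_k$.

Let $Z_k$ be a maximal subset of $\Omega$ whose points have mutual distances at
least $h_k$. The balls $B_{3h_k}(a)$, $a\in Z_k$, cover $U_k$. So there are
$\zeta_{k,a}\in C_c^\infty(B_{4h_k}(a))$ with $\sum_a\zeta_{k,a}=1$ on $U_k$ and
$|D^\alpha\zeta_{k,a}|\le c_\alpha h_k^{-|\alpha|}$. Let $J_k$ be the largest $j$
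with $R_j^2\le2^k$. Then $J_k$ increases to infinity and
$R_{J_k}h_k\le2^{-k/2}$. For $f\in\W^{0,1}(\Omega)$ we define
\begin{equation}\label{defT}
f_k=\sum_{a\in Z_k}\zeta_{k,a}L^{J_k}_{a,h_k}f,\qquad
Tf=\begin{cases}f&\text{in }\Omega,\\[1mm]
\sum_{k\ge0}\psi_kf_k&\text{in }G.\end{cases}
\end{equation}
This is a linear operator with the layered form of Burenkov's, and it involves no
order of smoothness and no exponent. By Lemma~\ref{proj}, for every $i\ge0$,
\begin{equation}\label{crude}
h_k^i|\nabla^if_k(x)|\le c_i\sum_{j\le J_k}R_j^{1-j}\mu_f(x,R_jh_k).
\end{equation}

The following lemma gives weak differentiability across $\partial\Omega$. We
state it for a general sequence, since it is used again in Section~3.

\begin{lemma}\label{glue}
Let $g_k\in C^\infty(\R^n)$, $k\ge0$, converge to $f$ a.e.\ in $\Omega$. Put
$g_{-1}=0$ and
\[
E_k^m=|\nabla^mg_k|+\sum_{i<m}h_k^{i-m}|\nabla^i(g_k-g_{k-1})|,\qquad
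E^m=\sum_{k\ge0}\one_{G_k}E^m_k .
\]
Suppose that for $0\le m\le l$ we have $E^m\in L^1_{loc}(\R^n)$, and that the
sequence $\one_{U_k}E_k^m$ is uniformly integrable on every ball. Then the
function $F$ equal to $f$ in $\Omega$ and to $\sum_k\psi_kg_k$ in $G$ belongs to
$W^{l,1}_{loc}(\R^n)$, and $|\nabla^mF|\le cE^m$ in $G$ for $m\le l$.
\end{lemma}

\begin{proof}
The smooth functions
\[
F_N=\sum_{k<N}\psi_kg_k+\theta_Ng_N=\sum_{k\le N}\theta_k(g_k-g_{k-1})
\]
equal $F$ outside $U_N$ and converge to $F$ a.e. Differentiate the second
expression, and write in the first form the terms in which no derivative falls on
$\theta_k$. This gives $|\nabla^mF_N|\le cE^m+c\one_{U_N}E_N^m$. By Vitali's
theorem $F_N\to F$ in $L^1_{loc}$, and by the Dunford-Pettis theorem the
derivatives of order at most $l$ have weakly convergent subsequences in $L^1$ of
every ball.
\end{proof}

\subsection{Estimates in Morrey norms}

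Here we assume that
\begin{equation}\tag{H$_p$}
\begin{gathered}
\text{either $1<p<\infty$ and $\Omega$ satisfies (D) and (P$_p$),}\\
\text{or $p=1$ and $\Omega$ is locally uniform.}
\end{gathered}
\end{equation}

\begin{lemma}\label{pack}
Assume {\rm(H$_p$)}. There is $c$ such that, for all $R\ge1$ and $r>0$,
\[
\Big[\sum_{k}\one_{G_k}\mu_u(\cdot,Rh_k)\Big]_r\le c[u]_r,\qquad
\Big[\sum_{k:\,Rh_k\le r_0}\one_{G_k}\omega_u(\cdot,Rh_k)\Big]_r\le c[u]_{1,r},
\]
for $u\in\W^{0,p}(\Omega)$ and $u\in\W^{1,p}(\Omega)$ respectively.
\end{lemma}

\begin{proof}
We first bound the $L^p(\R^n)$ norms of the two sums by $c\|u\|_{L^p(\Omega)}$ and
$c\|u\|_{W^{1,p}(\Omega)}$. For $p>1$ the sums are at most $c\M u$ and
$2u^\sharp$, so the maximal theorem and Lemma~\ref{sharp} apply. Let $p=1$ and
$t=Rh_k$. Since $\rho(y)\le|x-y|$ for $x\in G_k$, Fubini's theorem and
\eqref{imp} give
\begin{gather*}
\int_{G_k}\mu_u(x,t)\,dx\le c\int_{\{\sigma t\le\rho<5t\}}|u|,\\
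\int_{G_k}\omega_u(x,t)\,dx\le c\int_{\{\rho<\lambda t\}}|\nabla u|\,\frac\rho t,
\end{gather*}
and it suffices to sum over $k$.

Now let $B$ be a ball of radius $r$. If $t=Rh_k>r$, then \eqref{doub} and (P$_p$)
give $\mu_u(x,t)\le cr^{-n/p}[u]_r$ and $\omega_u(x,t)\le cr^{-n/p}[\nabla u]_r$.
At most two terms are nonzero at each point, so these terms satisfy the required
bounds in $L^p(B)$.

The terms with $t\le r$ do not change on $B$ if $u$ is replaced by $u\one_{6B}$
in the first sum and by $\eta(u-b)$ in the second. Here $\eta=1$ on $2B$,
$\eta=0$ outside $3B$, $0\le\eta\le1$ and $|\nabla\eta|\le1/r$. We take $b=0$ if
$3r>r_0$, and otherwise a best constant approximation to $u$ in
$L^p(\Omega\cap3B)$. In both cases
$\|\eta(u-b)\|_{W^{1,p}(\Omega)}\le c[u]_{1,r}$, and the first part of the proof
applies.
\end{proof}

\begin{theorem}\label{suff}
Assume {\rm(H$_p$)}, and let $l\ge0$ and $f\in\W^{l,p}(\Omega)$. Then
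$Tf\in W^{l,p}_{loc}(\R^n)$ and
\[
[\nabla^mTf]_r\le c[f]_{m,r}\qquad\text{for all }r>0,\ 0\le m\le l .
\]
Hence \eqref{main} holds for all $\phi$ and $\delta\in\,]0,\infty]$, with $c$
independent of $f,\phi,\delta$.
\end{theorem}

\begin{proof}
The value $f_k(x)$ depends only on $f$ in $B_5(x)$. After a cut-off we may thus
assume that $f$ has bounded support. We apply Lemma~\ref{glue} with $g_k=f_k$.
If $x\in\Omega$ is a Lebesgue point of $f$, then \eqref{crude} applied to
$f-f(x)$ shows that $f_k(x)\to f(x)$, because $R_{J_k}h_k\to0$. By \eqref{crude}
and Lemma~\ref{pack} with $R=R_j$, we have $[E^0]_r\le c[f]_r$.

Let $m\ge1$ and $\Lambda=10\lambda^{m-1}$. Fix $k_m\ge1$ such that
$J_{k-1}\ge m-1$ and $\Lambda2^{-k/2}\le r_0$ for $k\ge k_m$. We claim that, for
$k\ge k_m$ and $x\in U_k$,
\begin{equation}\label{point}
E_k^m(x)\le c\sum_{j\le J_k}R_j^{2m+n-j}
\sum_{|\beta|=m-1}\omega_{D^\beta f}(x,\Lambda R_jh_k).
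\end{equation}
Let $t_j=10R_jh_k$. Let $P_j$ minimize $t_j^{-n}\int_{\Omega_{t_j}(x)}|f-P|$ over
$P\in\Pol_{m-1}$, and call the minimum $e_j$. By (D),
$|\Omega_{t_0}(x)|\ge\kappa h_k^n$. So \eqref{remez} and the minimality of $P_0$
give
\[
\sup_{B_{t_j}(x)}|P_j-P_0|\le cR_j^{m-1}t_0^{-n}\int_{\Omega_{t_0}(x)}|P_j-P_0|
\le cR_j^{m-1+n}e_j .
\]
Hence $\mu_{f-P_0}(x,R_jh_{k'})\le cR_j^{m-1+n}e_j$ for $k'=k-1,k$. For these
$k'$ we have $(P_0)_{k'}=P_0$ on $U_k$. Applying \eqref{crude} to $f-P_0$, we get
\[
h_k^i|\nabla^i(f_{k'}-P_0)(x)|\le c\sum_{j\le J_k}R_j^{m+n-j}e_j,\qquad i\le m .
\]
By \eqref{iter}, $e_j\le ct_j^m\sum_{|\beta|=m-1}
\omega_{D^\beta f}(x,\Lambda R_jh_k)$. Since $\nabla^mP_0=0$, this proves
\eqref{point}.

For the finitely many $k<k_m$, \eqref{crude} gives
$E_k^m\le c\one_{B_5(0)}*|f|$. Using \eqref{doub} for these terms, and
\eqref{point} and Lemma~\ref{pack} with $R=\Lambda R_j$ for the others, we obtain
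\[
[E^m]_r\le c[f]_r+c\sum_jR_j^{2m+n-j}\sum_{|\beta|=m-1}[D^\beta f]_{1,r}
\le c[f]_{m,r}.
\]

It remains to check uniform integrability. By \eqref{crude} if $m=0$, and by
\eqref{point} and (P$_p$) if $m\ge1$, Jensen's inequality gives
$(\one_{U_k}E_k^m)^p\le K_k*|\nabla^mf|^p$ for all large $k$, with kernels
$K_k\ge0$ bounded in $L^1$. Such convolutions of a fixed integrable function are
uniformly integrable. Lemma~\ref{glue} now gives the result.
\end{proof}

Lemma~\ref{unif} and \eqref{pq} yield the following corollary.

\begin{cor}\label{corunif}
Let $\Omega$ be locally uniform, for instance a bounded or unbounded open set of
class $C^{0,1}_M(\mathcal A)$. Then the operator \eqref{defT} satisfies
\eqref{main} for all $l$, $p\in[1,\infty[$, $\phi$ and $\delta\in\,]0,\infty]$,
with $c$ independent of $\phi$ and $\delta$.
\end{cor}

\section{Characterization of Morrey extension sets}

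By the open mapping theorem, if the restriction map onto $W^lM^\phi_p(\Omega)$ is
surjective, then every $f$ has an extension whose norm is at most a fixed
multiple of that of $f$. The multiple may depend on $\phi$.

\subsection{Necessary conditions}

For connected sets the next lemma is proved in \cite{hkt}. We adapt the argument
given there.

\begin{lemma}\label{dens}
Every $W^{1,p}$-extension set, $1\le p<\infty$, satisfies {\rm(D)}.
\end{lemma}

\begin{proof}
Fix $q\in\,]p,\infty[$ with $\tau=1/p-1/q<1/n$. If $U$ is a bounded component of
$\Omega$, Sobolev's inequality for an extension of $\one_U$ gives
$|U|^{1/q}\le c|U|^{1/p}$. So all components have diameter at least some
$d_0>0$.

Let $x\in\Omega$, $r\le\min\{1,d_0\}$ and $V=|\Omega_r(x)|$. Choose
$r=t_0>t_1>\cdots$ with $|\Omega_{t_j}(x)|=2^{-j}V$; then $t_j\to0$. Consider the
function equal to $1$ on $\Omega_{t_{j+2}}(x)$, to $0$ outside
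$\Omega_{t_{j+1}}(x)$, and affine in the distance from $x$ in between. The
Sobolev-Poincar\'e inequality on $B_r(x)$ for its extension gives
\[
(2^{-j}V)^{1/q}\le cr^{1-n\tau}\frac{(2^{-j}V)^{1/p}}{t_{j+1}-t_{j+2}} .
\]
Summing the resulting bounds on $t_{j+1}-t_{j+2}$, we get
$t_1\le cr(V/r^n)^\tau$. Hence there is $\kappa_0>0$ such that
$|\Omega_r(x)|<\kappa_0r^n$ implies $|\Omega_{r/12}(x)|\ge|\Omega_r(x)|/2$.

Take $x_i\in\Omega$ with $|x_i-x|=ir/6$, $i=0,1,2$. The three sets
$\Omega_{r/12}(x_i)$ are disjoint, and their union lies in each $\Omega_r(x_i)$.
If $|\Omega_{2r}(x)|<\kappa_0r^n$, each of them has at least half the measure of
their union, which is impossible. This proves (D).
\end{proof}

\begin{lemma}\label{nec}
Let $1\le p<\infty$. If $\Omega$ is a $(1,p)$-Morrey extension set, or if
$p\ge n$ and $\Omega$ is a $W^{1,p}$-extension set, then {\rm(P$_p$)} holds.
\end{lemma}

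\begin{proof}
By Lemma~\ref{dens}, (D) holds. Let $\gamma$ be as in Lemma~\ref{tele}. We say
that $u\in\W^{1,p}(\Omega)$ \emph{splits} $\Omega_t(y)$ if $0\le u\le1$ and each
of the sets $\{u=0\}$, $\{u=1\}$ has measure at least $\gamma t^n/2$ in
$\Omega_t(y)$. By the classical Poincar\'e inequality, any $F\in W^{1,p}(B_t(y))$
equal to such a $u$ on $\Omega_t(y)$ satisfies
\begin{equation}\label{low}
\|\nabla F\|_{L^p(B_t(y))}\ge c^{-1}t^{n/p-1}.
\end{equation}
We claim that there are an integer $k\ge2$ and $t_0\in\,]0,1]$ such that
\begin{equation}\label{claim}
\|\nabla u\|_{L^p(\Omega_{kt}(y))}\ge k^{-1}t^{n/p-1}
\end{equation}
whenever $y\in\Omega$, $t\le t_0$ and $u$ splits $\Omega_t(y)$.

Suppose first that $\Omega$ is a $(1,p)$-Morrey extension set and that the claim
fails. For each $k\ge2$ there are then $u_k,y_k,t_k$ violating \eqref{claim},
with $t_k\le1/k$ as small as we wish. Let $0\le\eta_k\le1$ equal $1$ on
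$B_{t_k}(y_k)$ and $0$ outside $B_{kt_k}(y_k)$, with
$|\nabla\eta_k|\le2/(kt_k)$. The functions $v_k=kt_k^{1-n/p}\eta_ku_k$ satisfy
\[
[v_k]_{1,t_k}\le c,\qquad\|v_k\|_{W^{1,p}(\Omega)}\le ck^n .
\]
Put $\epsilon_k=(k!)^{-n}$. Since $[v_j]_{1,r}\to0$ as $r\to0$, we can choose the
$t_k$ successively so that $[v_j]_{1,t_k}\le\epsilon_k$ for $j<k$. Define
\[
\phi(r)^{1/p}=\sup_{j\ge2}\epsilon_j[v_j]_{1,r}.
\]
The $j$-th term is positive and at most $c\epsilon_{j-1}$. So $\phi$ is positive
and finite, and considering $j<k$, $j=k$ and $j>k$ we find
$\phi(t_k)^{1/p}\le c\epsilon_k$. The functions $\epsilon_kv_k$ are bounded in
$W^1M_p^\phi(\Omega)$. By \eqref{low}, every extension of $\epsilon_kv_k$ has
norm at least $c^{-1}k\epsilon_k\phi(t_k)^{-1/p}\ge k/c$ in $W^1M^\phi_p(\R^n)$.
This contradicts the open mapping theorem.

Suppose next that $p\ge n$ and $\Omega$ is a $W^{1,p}$-extension set. Let
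$\eta(z)=\min\{1,\log^+(kt/|z-y|)/\log k\}$. Applying \eqref{low} to an extension
of $\eta u$, we get
\[
t^{n/p-1}\le c\|\nabla u\|_{L^p(\Omega_{kt}(y))}
+ct^{n/p-1}\big((\log k)^{1/p-1}+k^{n/p}t\big).
\]
The claim follows on taking first $k$ large and then $t_0$ small.

Finally, let $u\in W^{1,p}(\Omega)$, $y\in\Omega$ and $t\le t_0$. Choose
$b\le b'$ so that, in $\Omega_t(y)$, the sets $\{u<b\}$ and $\{u>b'\}$ have
measure at most $\gamma t^n/2$, while $\{u\le b\}$ and $\{u\ge b'\}$ have measure
at least $\gamma t^n/2$. If $b<b'$, the truncation of $(u-b)/(b'-b)$ at the levels
$0$ and $1$ splits $\Omega_t(y)$. So \eqref{claim} gives
$b'-b\le kt^{1-n/p}\|\nabla u\|_{L^p(\Omega_{kt}(y))}$. Lemma~\ref{tele} with
$s=p$, $N=k$ and $g=k|\nabla u|$ yields (P$_p$).
\end{proof}

For domains, the assertion concerning $p\ge n$ is known, see \cite{kos} and
\cite[Theorem~1.11]{giz}.

\subsection{The case $1<p<\infty$}

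We can now prove the main result.

\begin{theorem}\label{mainthm}
Let $\Omega\subset\R^n$ be open and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ is a $(1,p)$-Morrey extension set.
\item[(ii)] $\Omega$ satisfies {\rm(D)} and {\rm(P$_p$)}.
\item[(iii)] There is a linear extension operator $T$ on $\W^{0,1}(\Omega)$ such
that, for all $l\ge0$, $q\in[p,\infty[$ and $f\in\W^{l,q}(\Omega)$, we have
$Tf\in W^{l,q}_{loc}(\R^n)$ and
\[
\|D^\alpha Tf\|_{M^{\phi,\delta}_q(\R^n)}\le
c\sum_{|\beta|\le|\alpha|}\|D^\beta f\|_{M^{\phi,\delta}_q(\Omega)}
\]
for all $|\alpha|\le l$, $\phi$ and $\delta\in\,]0,\infty]$, with $c$ independent
of $f,\phi,\delta$.
\end{itemize}
If $p\ge n$, they hold if and only if $\Omega$ is a $W^{1,p}$-extension set.
\end{theorem}

\begin{proof}
Lemmas \ref{dens} and \ref{nec} show that (i) implies (ii). Theorem~\ref{suff}
and \eqref{pq} show that (ii) implies (iii), which contains (i). The last
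assertion follows from the same lemmas.
\end{proof}

The choices $\phi\equiv1$ and $\phi(r)=r^n$ in (iii) show that $T$ is bounded from
$W^{l,q}(\Omega)$ to $W^{l,q}(\R^n)$ for all $l$ and all $q\in[p,\infty]$. For
$p<n$ there are $W^{1,p}$-extension domains without a Poincar\'e inequality, see
\cite[Section~1.2]{gr}.

\subsection{The case $p=1$}

Without a maximal theorem we argue differently. We start from Sobolev extensions
and replace them, scale by scale, wherever they concentrate.

\begin{lemma}\label{stop}
Let $p=1$, $m\ge1$, and let $\Omega$ be a $W^{m,1}$-extension set satisfying
{\rm(D)} and {\rm(P$_1$)}. Then every $f\in\W^{m,1}(\Omega)$ has an extension
$F\in W^{m,1}_{loc}(\R^n)$ with $[F]_{m,r}\le c[f]_{m,r}$ for all $r>0$.
\end{lemma}

\begin{proof}
In Steps 1--3 we assume that $f$ has bounded support and prove the estimate for
$r\le1$. Put $\Phi(r)=[f]_{m,r}$. If $B$ is a ball of radius $t\le1$ centered in
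$\Omega$, then (D) and the classical Poincar\'e inequality give
\begin{equation}\label{fried}
\int_B|v|\le c\int_{\Omega\cap B}|v|+ct\int_B|\nabla v|,\qquad v\in W^{1,1}(B).
\end{equation}

\emph{Step 1: selection of balls.} We call $Q=B_{h_k}(a_Q)$, $a_Q\in Z_k$, a ball
of generation $k$. By \eqref{iter} and (P$_1$) there is $P\in\Pol_{m-1}$ with
$\int_{\Omega\cap22Q}|\nabla^i(f-P)|\le ch_k^{m-i}\Phi(h_k)$ for $i\le m$; if
$22\lambda^{m-1}h_k>r_0$ we take $P=0$. Multiply $f-P$ by a cut-off function
between $21Q$ and $22Q$, extend the product to $W^{m,1}(\R^n)$, and add $P$. We
obtain $v_Q\in W^{m,1}_{loc}(\R^n)$ such that
\begin{equation}\label{vq}
v_Q=f\ \text{ on }\Omega\cap21Q,\qquad\int_{\R^n}|\nabla^mv_Q|\le c\Phi(h_k).
\end{equation}

Let $K\ge1$ be a constant to be fixed. We define families $\mathcal S_k$ of balls
of generation $k$ and measures $\nu_k$ by recursion. The family $\mathcal S_0$
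contains all balls of generation $0$, and $\mathcal S_1=\mathcal S_2=\emptyset$.
For $k\ge3$, $Q\in\mathcal S_k$ if and only if $\nu_{k-1}(2Q)>K\Phi(h_k)$. With
$X_k=\bigcup_{Q\in\mathcal S_k}2Q$ and $\nu_{-1}=0$, we set
\[
\nu_k=\one_{\R^n\setminus X_k}\nu_{k-1}
+\sum_{Q\in\mathcal S_k}\one_{7Q}|\nabla^mv_Q|\,dx .
\]
By the selection rule and \eqref{vq}, every ball $Q$ of generation $k$ satisfies
\begin{equation}\label{nu}
\nu_k(2Q)\le(K+c)\Phi(h_k).
\end{equation}
Let $N_k$ be the union of all the balls $2Q$ with $Q$ of generation $k$. Then
$\{d<h_k\}\subset N_k\subset\{d<2h_k\}$, so the sets $N_k$ decrease.

Fix $y\in\Omega$ and $k\ge0$. Put $w(x)=e^{-|x-y|/h_k}$ and
$I_j=\int_{N_j}w\,d\nu_j$. If $Q$ has generation $j>k$, then $w$ is comparable to
$w(a_Q)$ on $7Q$. The balls $2Q$ of one generation have bounded overlap, so
\[
I_j\le I_{j-1}-(K/c-c)\sum_{Q\in\mathcal S_j}w(a_Q)\Phi(h_j),
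\]
with $c$ independent of $K$. We fix $K$ so that $K/c-c\ge1$. Since
$I_k\le c\Phi(h_k)$ by \eqref{nu}, we conclude that
\begin{equation}\label{carl}
\sum_{j>k}\sum_{Q\in\mathcal S_j}e^{-|a_Q-y|/h_k}\Phi(h_j)\le c\Phi(h_k).
\end{equation}

\emph{Step 2: gluing.} Order the selected balls by generation, and by any
enumeration within a generation. Let $\tau_Q\in C_c^\infty(5Q)$ be rescaled
copies of one function, with $0\le\tau_Q\le1$ and $\tau_Q=1$ on $4Q$. With $Q,Q'$
ranging over the selected balls of generation at most $j$, put
\[
\chi_Q^j=\tau_Q\prod_{Q'\text{ after }Q}(1-\tau_{Q'}),\qquad
F_j=\sum_Q\chi_Q^jv_Q .
\]
These sums and products are locally finite. We have
$\sum_Q\chi^j_Q=1-\prod_Q(1-\tau_Q)=1$ on $\{d<3\}$, and $F_j=f$ on $\Omega$.
Near any point each generation contributes a bounded number of nonconstant
factors. So Leibniz's rule gives
$|\nabla^i\chi_Q^j|\le c(\sum_{k\le j}h_k^{-1})^i\le ch_j^{-i}$ for $i\le m$.

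We claim that, for $y\in\Omega$ and $B=B_{h_k}(y)$,
\begin{equation}\label{fj}
\int_B|\nabla^mF_j|\le c\Phi(h_k)\qquad\text{if }k\le j\le k+3 .
\end{equation}
Let $\mathcal B$ be the finite family of those $Q$ for which $\chi_Q^j$ does not
vanish identically on $B$. For $Q\in\mathcal B$ the ball $5Q$ meets $B$, hence
$B\subset21Q$ and $v_Q=f$ on $\Omega\cap B$. If $Q\in\mathcal B$ has generation
$i\le k$, then $B\subset7Q$. Moreover $B$ misses $X_{i+1},\dots,X_k$, since
otherwise $B\subset4Q'$ for a later ball $Q'$, and $\chi_Q^j=0$ on $B$. Thus the
sum of $\int_B|\nabla^mv_Q|$ over these $Q$ is at most $\nu_k(B)$, which is at most
$c\Phi(h_k)$ by \eqref{nu}. The remaining members of $\mathcal B$ are bounded in
number. By \eqref{vq},
\[
\sum_{Q\in\mathcal B}\int_B|\nabla^mv_Q|\le c\Phi(h_k).
\]
Let $Q_0$ give the smallest term of this sum. On $B$ we have
$F_j=v_{Q_0}+\sum_{Q\in\mathcal B}\chi_Q^j(v_Q-v_{Q_0})$. Repeated use of
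\eqref{fried} gives
\[
\int_B|\nabla^m(\chi_Q^j(v_Q-v_{Q_0}))|\le c\int_B|\nabla^m(v_Q-v_{Q_0})|
\le c\int_B|\nabla^mv_Q|,
\]
and \eqref{fj} follows.

For $j\ge1$ the difference $F_j-F_{j-1}$ vanishes on $\Omega$ and outside the
balls $5Q$, $Q\in\mathcal S_j$. For such a $Q$ we have $j\ge3$ and
$5Q\subset B_{h_{j-3}}(a_Q)$. So \eqref{fj} and \eqref{fried} give
$\|F_j-F_{j-1}\|_{W^{m,1}(5Q)}\le c\Phi(h_j)$. By \eqref{carl}, $F_j$ converges in
$W^{m,1}_{loc}(\R^n)$ to an extension $F_\infty$ of $f$. Put
$g=\sum_{i\le m}|\nabla^iF_\infty|$. Then
\begin{equation}\label{near}
\int_{B_{h_k}(y)}g\le c\Phi(h_k)\qquad\text{for all }y\in\Omega,\ k\ge0 .
\end{equation}
For the derivatives of order $m$ this follows from \eqref{fj}, \eqref{carl} and
$F_\infty=F_k+\sum_{j>k}(F_j-F_{j-1})$. For the others it then follows from
\eqref{fried}.

\emph{Step 3: smoothing away from $\Omega$.} Take
$\varrho\in C_c^\infty(B_{1/8}(0))$ with $\varrho*P=P$ for all $P\in\Pol_m$. Let
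$g_0=g_1=0$ and $g_k=F_\infty*h_k^{-n}\varrho(\cdot/h_k)$ for $k\ge2$. By the
classical Poincar\'e inequalities, the functions of Lemma~\ref{glue} satisfy
\[
E_k^i(x)\le ch_k^{-n}\int_{B_{h_k/4}(x)}g,\qquad i\le m,\ k\ge2,
\]
and they vanish for $k<2$. In particular they are uniformly integrable on balls.

Let $B$ be a ball of radius $r\le1$. If $h_k>r$ and $x\in G_k$, then \eqref{near}
and \eqref{doub} give $E_k^i(x)\le ch_k^{-n}\Phi(h_k)\le cr^{-n}\Phi(r)$. Let
$k_0$ be the least $k\ge2$ with $h_k\le r$. By Fubini's theorem,
\[
\sum_{k\ge k_0}\int_{B\cap G_k}E_k^i\le
c\sum_{k\ge k_0}\int_{2B\cap\{h_k/4\le d<3h_k\}}g
\le c\int_{2B\cap\{d<3h_{k_0}\}}g .
\]
The last set is covered by a bounded number of balls $B_{4h_{k_0}}(a)$,
$a\in Z_{k_0}$, so the integral is at most $c\Phi(r)$. Hence
$[E^i]_r\le c\Phi(r)$, and Lemma~\ref{glue} provides an extension $F$ with
$[F]_{m,r}\le c\Phi(r)$ for $r\le1$.

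\emph{Step 4: the general case.} Let $\eta_z$, $z\in\Z^n$, be a partition of
unity formed by the translates of a test function. Let $\tilde\eta_z$ be the
translates of another test function, with $\tilde\eta_z\eta_z=\eta_z$. Let $F^z$
be the extension of $\eta_zf$ just constructed, and put
$F=\sum_z\tilde\eta_zF^z$. For $r\le1$ the estimate follows from bounded overlap.
For $r>1$ we sum the inequalities
\[
\|\tilde\eta_zF^z\|_{W^{m,1}(\R^n)}\le c[F^z]_{m,1}
\le c\|\eta_zf\|_{W^{m,1}(\Omega)}
\]
over those $z$ for which the support of $\tilde\eta_z$ meets a given ball of
radius $r$, and use \eqref{doub}.
\end{proof}

\begin{theorem}\label{thmone}
Let $\Omega\subset\R^n$ be open and $l\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ is an $(m,1)$-Morrey extension set for $m=1,\dots,l$.
\item[(ii)] $\Omega$ satisfies {\rm(P$_1$)} and is a $W^{m,1}$-extension set for
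$m=1,\dots,l$.
\end{itemize}
In this case, for each $m\le l$, the extension of a function and the bound on its
norm can be taken independent of $\phi$.
\end{theorem}

\begin{proof}
Lemma~\ref{nec} and the choice $\phi\equiv1$ show that (i) implies (ii). The rest
follows from Lemmas \ref{dens} and \ref{stop}.
\end{proof}

\section{A counterexample in the case $p=1$}

We show that in Theorem~\ref{thmone} the Sobolev extension property cannot be
replaced by (D). We join two uniform domains through small openings placed along
a Cantor set of dimension one, in the spirit of the gluing theorem of Heinonen
and Koskela~\cite{hk}. The diameters of the openings have a finite sum, and those
of the holes between them do not.

We identify $\R$ with $\R\times\{0\}\subset\R^2$ and put
$\vartheta=\log3/\log4$. We use two known facts. First, the natural
parametrization of the unbounded von Koch curve extends to a quasiconformal map of
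the plane, see Tukia \cite{tuk1,tuk2}. Thus there are homeomorphisms $\Psi$ of
$\R^2$ and $\Theta$ of $[0,\infty[$ such that
\begin{gather*}
c^{-1}|s-s'|^\vartheta\le|\Psi(s)-\Psi(s')|\le c|s-s'|^\vartheta
\qquad(s,s'\in\R),\\
\frac{|\Psi(w)-\Psi(w')|}{|\Psi(w)-\Psi(w'')|}\le
\Theta\Big(\frac{|w-w'|}{|w-w''|}\Big)\qquad(w,w',w''\in\R^2,\ w\ne w'').
\end{gather*}
Second, the image under $\Psi$ of a bounded Lipschitz Jordan domain is a
quasidisk, hence a uniform domain, see \cite{jones,ms}.

Let $\dist(w,\R)\le10t$ and $|w''-w|=t$, and take $s\in\R$ with $|s-w|=11t$. Then
$|\Psi(w)-\Psi(w'')|$, $|\Psi(w)-\Psi(s)|$, $|\Psi(s)-\Psi(s+t)|$ and
$t^\vartheta$ are comparable. Therefore, for such $w$ and all $w'\ne w$,
\begin{equation}\label{qs}
\frac{t^\vartheta}{c\,\Theta(t/|w-w'|)}\le|\Psi(w)-\Psi(w')|\le
ct^\vartheta\,\Theta(|w-w'|/t).
\end{equation}
In particular, $\Psi(B_t(w))$ contains the disc of radius $t^\vartheta/c$ about
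$\Psi(w)$.

\begin{theorem}\label{thmex}
There is a bounded domain $\Omega\subset\R^2$ which satisfies {\rm(D)}, satisfies
{\rm(P$_1$)} for all $r>0$, and is not a $W^{1,1}$-extension set.
\end{theorem}

\begin{proof}
\emph{Step 1: the domain.} Let $\xi=2^{-1/\vartheta}\in\,]1/4,1/2[$. Starting from
$[0,1]$, remove from each interval $I$ the open middle interval of length
$(1-2\xi)|I|$, which we call the gap of $I$. After $j$ steps there remain $2^j$
\emph{basic intervals} of generation $j$ and length $\xi^j$. For any interval $I$
put $r_I=|I|^\vartheta$, so that $r_I=2^{-j}$ in generation $j$.

For $i\ge1$, the interval $I_i=[\xi^{i-1}-\xi^i,\xi^{i-1}]$ is basic of generation
$i$. We call \emph{gates} the basic intervals of generation $i+2^i$ contained in
$I_i$, $i\ge1$. They are pairwise disjoint and accumulate only at $0$. Together
with $0$ they form a compact set $\Gamma$, which contains the endpoints of all
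basic intervals. If a basic interval $I$ contains a gate, then
\begin{equation}\label{mass}
\sum_{\text{gates }J\subset I}r_J=r_I .
\end{equation}
We set
\begin{gather*}
V^\pm=\{(s,t)\in\R^2:\ \dist(s,\Gamma)<\pm t<1\},\qquad
V=V^+\cup V^-\cup\operatorname{int}_\R\Gamma,\\
\Omega^\pm=\Psi(V^\pm),\qquad\Omega=\Psi(V).
\end{gather*}
Then $\Omega$ is a bounded domain. The sets $V^\pm$ are Lipschitz Jordan domains,
so $\Omega^\pm$ are uniform. By Lemma~\ref{unif} they satisfy (D), also at their
boundary points, and \eqref{imp} up to any fixed radius. Since
$\Psi(\Gamma)\subset\partial\Omega^+\cap\partial\Omega^-$, the set $\Psi(\Gamma)$
is null and $\Omega$ satisfies (D).

\emph{Step 2: the Poincar\'e inequality.} Let $u\in W^{1,1}(\Omega)$. It suffices
to consider discs $B_r(x)$ with $r\le R:=1+\operatorname{diam}\Omega$ which contain
points $\Psi(w^+)\in\Omega^+$ and $\Psi(w^-)\in\Omega^-$. By the definition of
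$V^+$ there is $s\in\Gamma$ with $|w^+-s|\le2|w^+-w^-|$. Hence
$|\Psi(s)-x|\le cr$.

Choose $j\ge0$ with $2^{-j-1}<r/R\le2^{-j}$. If $s$ lies in a gate of generation
at most $j$, let $\mathcal J$ consist of one subinterval of that gate which has
length $\xi^j$ and contains $s$. Otherwise, let $\mathcal J$ consist of all gates
in the basic interval of generation $j$ containing $s$. For $J\in\mathcal J$ let
$z_J$ be the image under $\Psi$ of the midpoint of $J$. Then $|z_J-x|\le cr$ and
$\sum_{J\in\mathcal J}r_J=2^{-j}$. Moreover, for $y\in\R^2$ and $t=2^{-i}$,
$i\ge0$,
\begin{equation}\label{frost}
\sum_{J\in\mathcal J:\ r_J\le t,\ |z_J-y|<\lambda t}r_J\le ct .
\end{equation}
This is trivial in the first case. In the second, the midpoints of the gates in
the sum are within $c\xi^i$ of one another. So these gates lie in a bounded
number of basic intervals of generation $i$, and \eqref{mass} applies.

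The discs of radius $|J|/4$ about the midpoints of the intervals
$J\in\mathcal J$ are disjoint and lie in $V$. By \eqref{qs} there is a fixed
$\epsilon\in\,]0,1/2]$ such that the discs $B_J=B_{\epsilon r_J}(z_J)$ are
disjoint and lie in $\Omega$. Let $u_J^\pm(t)$ be the mean of $u$ on
$\Omega^\pm\cap B_t(z_J)$. The Poincar\'e inequality on $B_J$ and (D) for
$\Omega^\pm$ give
\begin{equation}\label{cross}
\sum_Jr_J|u_J^+(\epsilon r_J)-u_J^-(\epsilon r_J)|\le
c\sum_J\int_{B_J}|\nabla u|\le c\int_{\Omega_{cr}(x)}|\nabla u| .
\end{equation}
Let $B'=B_{cr}(x)$ contain $B_r(x)$ and all the discs $B_{2^{-j}}(z_J)$. By
\eqref{imp} there are $b^\pm\in\R$ with
\begin{equation}\label{halves}
\int_{\Omega^\pm\cap B'}|u-b^\pm|\le cr\int_{\Omega_{cr}(x)}|\nabla u| .
\end{equation}
Let $\rho^\pm$ be the distance from $\R^2\setminus\Omega^\pm$. Comparing
successive means by \eqref{imp}, with $t$ running through powers of $2$, we get
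\begin{multline*}
|u_J^\pm(\epsilon r_J)-b^\pm|\le\frac cr\int_{\Omega_{cr}(x)}|\nabla u|\\
+c\sum_{r_J\le t\le2^{-j}}t^{-2}
\int_{\Omega^\pm\cap B_{\lambda t}(z_J)}|\nabla u|\,\rho^\pm\,dy .
\end{multline*}
Multiply by $r_J$ and sum over $J$. Since $z_J\in\partial\Omega^\pm$, we have
$\rho^\pm(y)<\lambda t$ in the last integral. By \eqref{frost}, the total weight
which these integrals give to $|\nabla u(y)|$ is at most
$c\sum_{t>\rho^\pm(y)/\lambda}\rho^\pm(y)/t\le c$. Thus
\[
\sum_Jr_J|u_J^\pm(\epsilon r_J)-b^\pm|\le c\int_{\Omega_{cr}(x)}|\nabla u| .
\]
With \eqref{cross} this gives $r|b^+-b^-|\le c\int_{\Omega_{cr}(x)}|\nabla u|$.
By \eqref{halves}, (P$_1$) holds with $b=b^+$.

\emph{Step 3: a function with no extension.} Let $\mathcal I$ be the family of
basic intervals which strictly contain a gate. Those contained in $I_i$ form $2^i$
generations, each with $\sum r_I=2^{-i}$. Hence
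\begin{equation}\label{div}
\sum_{I\in\mathcal I}r_I=\infty,\qquad\text{whereas}\qquad
\sum_{\text{gates }J}r_J=1 .
\end{equation}
For $I\in\mathcal I$ the gap of $I$ is a component of $[0,1]\setminus\Gamma$. Let
$\Sigma_I$ be the open vertical strip over its middle fifth. These strips are
pairwise disjoint. Each endpoint of a gate $J$, other than $1$, is an endpoint of
a gap of length at least $(1-2\xi)|J|$. Thus $\dist(\Sigma_I,J)\ge|J|/c$. By
\eqref{qs} there is $\epsilon'>0$ such that
$\dist(\Psi(\Sigma_I),\Psi(J))\ge2\epsilon'r_J$ for all $I\in\mathcal I$ and all
gates $J$. Put
\[
\eta_J(y)=\min\Big\{1,\Big(2-\frac{\dist(y,\Psi(J))}{\epsilon'r_J}\Big)^+\Big\}.
\]
Since $\Psi(J)$ has diameter at most $cr_J$, we have
$\int|\nabla\eta_J|\le cr_J$. Let $u=1-\sup_J\eta_J$ in $\Omega^+$ and $u=0$ in
the rest of $\Omega$. The supports of the $\eta_J$ are locally finite away from
$\Psi(0)\notin\Omega$, and $u$ vanishes near each $\Psi(J)$. So $u$ is locally
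Lipschitz in $\Omega$, and $u\in W^{1,1}(\Omega)$ by \eqref{div}.

Suppose that $F\in W^{1,1}(\R^2)$ extends $u$. Let $I\in\mathcal I$, and let $s$
and $\ell$ be the midpoint and the length of its gap. The discs $B_{\ell/10}(w)$,
$w\in\{s\}\times[-\ell,\ell]$, lie in $\Sigma_I$. The lowest lies in $V^-$ and the
highest in $V^+$. By \eqref{qs} their images contain the discs of a common radius
$r_I/c$ about the points $\Psi(w)$. Divide the segment into $N$ equal parts. By
\eqref{qs} again, for some $N$ independent of $I$, the images of consecutive
division points are at distance at most half that radius.

We thus obtain a chain of $N+1$ overlapping discs in $\Psi(\Sigma_I)$, with $F=0$
on the first and $F=1$ on the last. The Poincar\'e inequality on these discs gives
$\int_{\Psi(\Sigma_I)}|\nabla F|\ge r_I/c$. Summing over $I\in\mathcal I$ and
using \eqref{div}, we get $\int|\nabla F|=\infty$, a contradiction.
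\end{proof}

The same argument shows that $u$ has no extension of bounded variation. By
Corollary~\ref{corunif} this domain is not locally uniform, although by
\eqref{pq} it satisfies the conditions of Theorem~\ref{mainthm} for every $p>1$.

\end{document}
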